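\documentclass[reqno]{amsart}

\usepackage{amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage{epigraph}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\w}{\omega}
\newcommand{\s}{\sigma}
\newcommand{\wock}{{\omega_1^{\textup{ck}}}}
\newcommand{\seq}[1]{\langle #1\rangle}
\newcommand{\rest}[1]{{\upharpoonright_{#1}}}
\newcommand{\cat}{{}^\smallfrown}
\newcommand{\leb}{\lambda}
\newcommand{\hT}{\leqslant_{\wock\textup{T}}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\preceq}{\preccurlyeq}
\renewcommand{\succeq}{\succcurlyeq}
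\DeclareMathOperator{\Nar}{\texttt{Nar}}
\DeclareMathOperator{\rib}{rib}
\DeclareMathOperator{\rt}{root}
\DeclareMathOperator{\Sol}{Sol}
\DeclareMathOperator{\avg}{avg}
\newcommand{\Short}{\texttt{Short}}
\newcommand{\Long}{\texttt{Long}}

\title[Which time tricks are necessary?]{Which time tricks are necessary?\\ A worst oracle for higher computability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Some classical theorems fail when they are relativised continuously in higher computability. We determine exactly which ones fail, among all uniform statements that ask us to transform c.e.\ sets subject to a closed condition. Such a statement holds relative to every oracle if and only if it has a solution which is monotone under inclusion, if and only if it holds relative to every enumeration oracle above the hyperarithmetic sets. A single higher $\Delta^0_2$ oracle refutes all the others. Relative to this oracle the reduction principle, the coding theorem and the Levin--Schnorr theorem all fail. We also answer a question of Bienvenu, Greenberg and Monin: an oracle which is bad for consistent functionals need not higher compute Kleene's~$O$.
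\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\epigraph{``The lord whose oracle is at Delphi neither speaks nor conceals, but gives a sign.''}{Heraclitus, fr.~93}

Many basic facts about c.e.\ sets are proved by serving requests in the order of their arrival. To reduce two c.e.\ sets to disjoint ones, we give each number to the set that asks first. To build a prefix-free machine, we give each request the first available description. With some care these arguments carry over to higher computability, where $\Pi^1_1$ sets are enumerated in $\wock$ many stages \cite{HN}. The trouble starts when we add an oracle. In the continuous relativisation on which the theory of higher randomness is built \cite{BGM17}, a number is enumerated at an ordinal stage, on the basis of a finite part of the oracle. So there are two clocks, the stage and the use, and they may disagree about which of two requests came first. Classically we synchronise them by reading $s$ bits of the oracle at stage~$s$. This is a \emph{time trick}, and it is meaningless when $s$ is infinite.

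Bienvenu, Greenberg and Monin \cite{BGM19} showed that some time tricks are indispensable. They built an oracle whose computations cannot all be carried out by consistent functionals, and an oracle with no universal higher Martin-L\"of test. They also showed that several other classical facts do relativise to all oracles. Each statement was treated by an argument of its own, which leaves the general question: \emph{which} theorems survive? We answer this question for a wide class of statements.

\begin{definition}\label{def:problem}
A \emph{problem} is a nonempty relation $R$ between subsets of~$\w$. The sets in its domain are its \emph{instances}, and $V$ is a \emph{solution} for $W$ if $(W,V)\in R$.
\begin{enumerate}[label=(\alph*)]
\item $R$ is \emph{compact} if it is closed in $2^\w\times 2^\w$ and every subset of an instance is an instance. A compact problem is \emph{hyperarithmetic} if its tree of initial segments is.
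\item $R$ \emph{holds relative to} an oracle $B$ if for every uniformly higher $B$-c.e.\ sequence $\seq{W_n}$ of instances there is a uniformly higher $B$-c.e.\ sequence $\seq{V_n}$ such that each $V_n$ is a solution for~$W_n$. It \emph{holds relative to an enumeration oracle} $Y$ if the same is true for sequences which are enumeration reducible to~$Y$.
\item A \emph{monotone solution} of $R$ is a function $F$ which gives a solution $F(W)$ for every instance $W$, such that $W\subseteq W'$ implies $F(W)\subseteq F(W')$.
\end{enumerate}
\end{definition}

Reduction, the assignment of short descriptions to the members of a small set, and the trimming of an enumeration to keep it within a budget are all naturally expressed by compact problems. A monotone solution is one which ignores the order of enumeration altogether. Our main result is that nothing else works.

\begin{theorem}\label{thm:main}
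There is a higher $\Delta^0_2$ oracle $A$ such that the following are equivalent for every hyperarithmetic compact problem~$R$:
\begin{enumerate}[label=\textup{(\arabic*)}]
\item $R$ has a monotone solution;
\item $R$ holds relative to every enumeration oracle to which all hyperarithmetic sets are enumeration reducible;
\item $R$ holds relative to every oracle;
\item $R$ holds relative to~$A$.
\end{enumerate}
\end{theorem}

Condition (1) does not mention computability, and when it fails, it fails on finitely many finite instances (Lemma~\ref{lem:monotone}). So to show that a time trick is necessary, it is enough to exhibit a finite obstruction to monotonicity. Theorem~\ref{thm:arrays} extends this to statements which involve unspecified constants. Thus relative to~$A$ the reduction principle fails, and the coding theorem fails by more than any computable amount (Corollary~\ref{cor:examples}). The assumption of compactness cannot be dropped (Proposition~\ref{prop:noncompact}). Nevertheless, the construction of $A$ also handles some problems which are not compact.

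\begin{theorem}\label{thm:LS}
For the same oracle $A$ there is a sequence $X$ which is not higher $A$-Martin-L\"of random, but satisfies $\mu(X\rest k)=O(2^{-k})$ for every higher $A$-c.e.\ discrete measure~$\mu$.
\end{theorem}

By a separate and much shorter argument we answer both parts of \cite[Question~7.1]{BGM19}. The terms are recalled in Section~\ref{sec:consistent}.

\begin{theorem}\label{thm:question}
There is an oracle which is bad for consistent functionals but does not higher compute~$O$. It is therefore not bad for uniform self-$\textup{PA}$.
\end{theorem}

Our construction takes three ideas from \cite{BGM19}: narrow subtrees, the left-to-right approximation of the true path, and the return to a branch which was abandoned earlier. What is new is a way of storing the opponent's answers so that they can be combined in nested patterns, together with a combinatorial argument which extracts a monotone solution from any opponent who withstands all such patterns. We do not reprove the theorem of \cite{BGM19} on universal tests, which has a different logical form.

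For enumeration oracles, principles such as reduction were studied by Kalimullin and Puzarenko \cite{KP} and by Goh, Kalimullin, Miller and Soskova \cite{GKMS}, and randomness was studied by Miller and Soskova \cite{MS}. In \cite{BGM19} the failures in the two settings were attributed to different causes. The settings do differ, since only one of them has self-PA oracles. Theorem~\ref{thm:main} shows that on compact problems they agree completely.

That some higher oracles separate forms of Martin-L\"of randomness was announced in \cite{BGM19}, by analogy with \cite{MS}. A manuscript on this subject by Greenberg, Hammatt, Miller and Monin \cite{GHMM} is cited in \cite{BGPT}. We have not seen it, and we claim no priority for the separation in Theorem~\ref{thm:LS}. We include it as an application of the general construction.

\section{Background, notation, and bushes}\label{sec:background}

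For the fundamentals of higher computability see \cite{Sacks}. We write $\s\preceq\tau$ when $\s$ is an initial segment of~$\tau$, $[\s]$ for the set of infinite extensions of~$\s$, and $\leb$ for the fair-coin measure. We identify finite objects with their codes.

\subsection{Higher oracles as enumeration oracles}

A \emph{higher enumeration operator} is a $\Pi^1_1$ set $\Gamma\subseteq 2^{<\w}\times\w$. Its elements $(\tau,x)$ are \emph{axioms}, and $\tau$ is the \emph{use} of the axiom. For $B\in 2^{\le\w}$ we let
\[
\Gamma^B=\{x : (\tau,x)\in\Gamma\text{ for some }\tau\preceq B\}.
\]
The sets $\Gamma^B$, for $B\in 2^\w$, are the \emph{higher $B$-c.e.}\ sets. We write $\Gamma_s$ for the part of $\Gamma$ enumerated by stage $s<\wock$. A sequence or array of sets is uniformly higher $B$-c.e.\ if its join is higher $B$-c.e. We say that $B$ \emph{higher computes} $X$, and write $X\hT B$, if both $X$ and its complement are higher $B$-c.e. A set is \emph{higher $\Delta^0_2$} if it is the pointwise limit of an $\wock$-computable sequence. All of this follows \cite{BGM17}.

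The following observation is elementary.

\begin{lemma}\label{lem:enum}
A set is higher $B$-c.e.\ if and only if it is enumeration reducible to $B\oplus\overline B\oplus O$.
\end{lemma}

\begin{proof}
Every higher enumeration operator is many-one reducible to~$O$. Conversely, an axiom of an enumeration reduction to $B\oplus\overline B\oplus O$ imposes a finite condition on~$B$, together with the $\Pi^1_1$ condition that a finite set is contained in~$O$.
\end{proof}

\subsection{Monotone solutions}

Let $R$ be a compact problem. For $\ell<\w$ let $D_\ell$ be the set of instances contained in $[0,\ell)$, and for $E\in D_\ell$ let
\[
\Sol_\ell(E)=\{V\cap[0,\ell) : (E,V)\in R\}.
\]
These finite sets can be found arithmetically in the tree of~$R$. We say that $R$ is \emph{$\ell$-monotone} if there is an inclusion-preserving map $g$ on $D_\ell$ with $g(E)\in\Sol_\ell(E)$ for all~$E$.

\begin{lemma}\label{lem:monotone}
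The following are equivalent for a hyperarithmetic compact problem~$R$:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $R$ has a monotone solution;
\item $R$ is $\ell$-monotone for every $\ell$;
\item there is a hyperarithmetic set $H$ such that for every instance $W$, the set $\{x : (E,x)\in H\text{ for some finite }E\subseteq W\}$ is a solution for~$W$.
\end{enumerate}
\end{lemma}

\begin{proof}
The implications (iii)$\Rightarrow$(i)$\Rightarrow$(ii) are clear. Assume (ii). If $g$ is a witness for $\ell+1$, then $E\mapsto g(E)\cap[0,\ell)$, restricted to $D_\ell$, is a witness for~$\ell$. By K\"onig's lemma there is a coherent sequence $\seq{g_\ell}$ of witnesses, which we can take to be arithmetic in~$R$. For a finite instance $E$ let $F(E)$ be the union of the sets $g_\ell(E)$ which are defined. Then $F$ preserves inclusion, and $(E,F(E))\in R$ because $R$ is closed.

Let $H=\{(E,x) : x\in F(E)\}$. For an instance~$W$, the set in (iii) is the increasing union of the sets $F(W\cap[0,\ell))$, and so is their limit in Cantor space. Since $R$ is closed, it is a solution for~$W$.
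\end{proof}

\subsection{Bushes}

We use a variant of the treesh-bones of \cite{BGM19} which is suited to colouring arguments. A \emph{bush} is a set $T\subseteq 2^{<\w}$ which has a $\preceq$-least element $\rt T$, and in which every element has infinitely many immediate successors. Here an immediate successor of $\rho$ is a minimal proper extension of $\rho$ in~$T$. A bush is not closed under initial segments. For $\rho\in T$ let
\[
T[\rho]=\{\nu\in T : \nu\succeq\rho\},
\]
and let $\rib_T(\rho)$ be the first immediate successor of $\rho$ in the length-lexicographic ordering. Let $\Nar(T)$ be the set of elements of $T$ which do not extend any string of the form $\rib_T(\rho)$. Both $T[\rho]$ and $\Nar(T)$ are bushes, and $\rt\Nar(T)=\rt T$.

\begin{fact}\label{fact:bush}
Let $T$ be a bush.
\begin{enumerate}[label=(\alph*)]
\item If $\rho,\nu\in\Nar(T)$ and $\nu$ is comparable with $\rib_T(\rho)$, then $\nu\preceq\rho$.
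\item The ribs of distinct elements of $\Nar(T)$ are incomparable.
\item If the elements of $T$ are given finitely many colours, then some bush $T'\subseteq T$ is monochromatic. One can be found arithmetically in $T$ and the colouring, uniformly.
\end{enumerate}
\end{fact}

\begin{proof}
Parts (a) and (b) are immediate from the definitions. For (c), some colour is dense in $T[\rho]$ for some $\rho$; otherwise we could pass to an extension finitely many times and be left with no colours. Choose a root of this colour in $T[\rho]$. Whenever $\nu$ has been chosen, choose one element of this colour extending each immediate successor of $\nu$ in~$T$.
\end{proof}

\section{A worst oracle}\label{sec:worst}

\subsection{Informal discussion}

Consider reduction. We enumerate a set $W\subseteq\{0,1\}$, and an opponent must enumerate exactly one of its elements if it has any. We are given a bush $T_0$ in which to build the oracle.

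Let $T_1=\Nar(T_0)$. For each $\rho\in T_1$ in turn, we enumerate $0$ with use $\rib_{T_0}(\rho)$, let our oracle extend that rib, and wait for the opponent to enumerate~$0$. If we wait forever, we win. Otherwise we remember where he answered, and move to the next~$\rho$. After $\w$ many steps we have a \emph{library}: every element of $T_1$ has an extension on which he has enumerated~$0$. Yet no axiom of ours applies to the elements of~$T_1$. So we can start again inside~$T_1$, and build a library for the number~$1$.

Now we follow the second library to a string on which he has enumerated~$1$. This string is in~$T_1$, so we can extend it using the first library. On the resulting string he has enumerated both numbers, and we win. When he answered~$0$, our axiom for $1$ did not yet exist. When he answered~$1$, he had not read far enough to see our axiom for~$0$.

Three further issues arise in general. The opponent may have several correct answers, and may give different ones at different strings. We deal with this by passing to a monochromatic bush. We may need to combine some libraries, let him answer again, and store the results in a new library. We therefore keep the libraries on a stack. Finally, weaker strategies enumerate axioms while we wait, and combining libraries must not turn their sets into non-instances. Most of the verification concerns this last point.

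\subsection{Plans}

We separate the combinatorics from the construction. A \emph{record} is a triple $(m,E,q)$, where $m<\w$ and $E,q\subseteq\w$ are finite. It should be read as: starting from a string of length~$m$, we enumerated $E$ and the opponent enumerated~$q$. A \emph{card} is a set of records, and a \emph{stack} is a finite sequence of cards.

\begin{definition}\label{def:plan}
A \emph{move} on a stack $(C_1,\dots,C_h)$ consists of a set $I\subseteq\{1,\dots,h\}$, a function $f$ from $\w$ to finite subsets of~$\w$, and a possibly empty finite list of cards $N_1,\dots,N_l$, its \emph{results}. The \emph{base} of the move is $b=\min I-1$ if $I\neq\emptyset$, and $b=h$ otherwise. Its \emph{successors} are the stacks $(C_1,\dots,C_b,N_j)$ for $1\le j\le l$.

A \emph{plan} is a finite tree in which every node carries a stack and a move on that stack. The root carries the empty stack. A node has one child for each result of its move, and this child carries the corresponding successor.
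\end{definition}

In particular, the moves at the leaves of a plan have no results.

\begin{definition}\label{def:run}
Given a move as above, list $I$ as $i_1>\dots>i_r$. A \emph{run} of the move consists of a number $m$ and records $(m_t,E_t,q_t)\in C_{i_t}$ for $1\le t\le r$, such that for $t<r$ we have $m_t<m_{t+1}$ and $q_t\subseteq[0,m_{t+1})$.
\begin{itemize}
\item The \emph{request} of the run is $E=f(m)\cup E_1\cup\dots\cup E_r$.
\item Its \emph{debt} is $q_1\cup\dots\cup q_r$.
\item An \emph{answer} is a finite set $q$ which contains the debt and satisfies $(m,E,q)\in N_1\cup\dots\cup N_l$.
\end{itemize}
A set $V$ \emph{fails} at the run if the debt is a subset of $V$ but no answer is a subset of~$V$. A run or a request \emph{of a plan} is a run or a request of one of its moves.
\end{definition}

The rest of this section proves the following. All later references to $A$ are to this oracle.

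\begin{theorem}\label{thm:plans}
There is a higher $\Delta^0_2$ oracle $A$ with the following property. For every hyperarithmetic array $\seq{\Pi_{c,n}}$ of plans and every uniformly higher $A$-c.e.\ array $\seq{V_{c,n}}$, there is a uniformly higher $A$-c.e.\ array $\seq{W_{c,n}}$ such that:
\begin{enumerate}[label=\textup{(\alph*)}]
\item every $W_{c,n}$ is empty or is a request of $\Pi_{c,n}$;
\item for every $c$ there are some $n$ and a run of $\Pi_{c,n}$ whose request is $W_{c,n}$ and at which $V_{c,n}$ fails.
\end{enumerate}
\end{theorem}

\subsection{The construction}

\subsubsection{Strategies}
Using hyperarithmetic indices, fix a $\Pi^1_1$ set of \emph{names} $d\in\w$ such that every hyperarithmetic array of plans has a name, and the array is $\wock$-computable from the name. Let $\seq{\Gamma_e}$ list the higher enumeration operators, each regarded as enumerating an array.

A \emph{strategy} is a finite sequence $\alpha$ of ordinals below~$\w^2$. Let $\#\alpha\in\w$ be its code. Suppose that $|\alpha|=\seq{d,e,c}$. If $d$ is a name, then the \emph{plan of $\alpha$} is the entry $(c,\#\alpha)$ of the array named~$d$. The \emph{opponent} of $\alpha$ is the operator $\Gamma_\alpha$ which enumerates the entry $(c,\#\alpha)$ of~$\Gamma_e$. The strategy enumerates an operator~$W_\alpha$, whose axioms we call \emph{$\alpha$-axioms}. The \emph{family} of $\alpha$ consists of $\alpha$ and its extensions.

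At each stage $s<\wock$ we define a path $\xi_s\in(\w^2)^\w$. Its initial segments are \emph{accessible}, and the \emph{outcome} of an accessible $\alpha$ is $\xi_s(|\alpha|)$. A strategy is \emph{born} when it becomes accessible, and it then receives a hyperarithmetic bush $S_\alpha$ from its parent. The empty strategy receives the bush consisting of the empty string and all strings ending in~$1$.

A newborn strategy $\alpha$ is \emph{asleep}. It takes the outcome~$0$ and gives its child the bush $S_\alpha[\rib_{S_\alpha}(\rt S_\alpha)]$.

\subsubsection{Libraries}
An awake strategy $\alpha$ is at some node of its plan. If the stack at this node is $(C_1,\dots,C_h)$, then $\alpha$ holds bushes
\[
S_\alpha\supseteq T_0\supseteq T_1\supseteq\dots\supseteq T_h,
\]
and for each $i=1,\dots,h$ it holds a \emph{library}. The library assigns to every $\rho\in T_i$ a proper extension $\pi_i(\rho)\in T_{i-1}$ and finite sets $E_i(\rho)$ and $q_i(\rho)$, such that
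\begin{equation}\label{eq:library}
(|\rho|,E_i(\rho),q_i(\rho))\in C_i
\quad\text{and}\quad
q_i(\rho)\subseteq\Gamma_\alpha^{\pi_i(\rho)}\cap[0,|\pi_i(\rho)|).
\end{equation}
On waking, $\alpha$ goes to the root of its plan, with $h=0$ and $T_0=\Nar(S_\alpha)$.

\subsubsection{Visits}
To make the move $(I,f,N_1,\dots,N_l)$ at its current node, $\alpha$ \emph{visits} the elements of $\Nar(T_h)$ one at a time, in length-lexicographic order. During visit number $v\ge0$ of its move number $k\ge1$, its outcome is $\w k+v$. Let $b$ be the base of the move, and list $I$ as $i_1>\dots>i_r$.

To begin the visit to $\rho$, we let
\[
\rho_1=\rib_{T_h}(\rho),\qquad \rho_{t+1}=\pi_{i_t}(\rho_t)\quad(1\le t\le r),\qquad \s=\rho_{r+1}.
\]
This makes sense because $\rho_1\in T_h\subseteq T_{i_1}$, and $\rho_{t+1}\in T_{i_t-1}\subseteq T_{i_{t+1}}$ for $t<r$. Note that $\s\in T_b$. By \eqref{eq:library}, the number $m=|\rho|$ and the records $(|\rho_t|,E_{i_t}(\rho_t),q_{i_t}(\rho_t))$ form a run of the move, whose debt is contained in $\Gamma_\alpha^\s$. This is the run of the visit. The strategy enumerates the axioms $(\s,x)$, for $x\in f(m)$, into~$W_\alpha$. It then sets $B=T_b[\s]$ and gives the bush $\Nar(B)$ to its new child.

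The visit is \emph{answered} at stage $s$ if there are an accessible strategy $\gamma$ properly extending $\alpha$ and an answer $q$ to the run such that $q\subseteq\Gamma_{\alpha,s}^\tau$, where $\tau=\rt S_\gamma$. Note that $\tau\in\Nar(B)$. To \emph{close} the visit, $\alpha$ takes the first such $\gamma$ and~$q$, and does the following.
\begin{itemize}
\item It chooses $\pi(\rho)\in B$ which extends $\rib_B(\tau)$ and whose length exceeds every element of~$q$.
\item It lets $E(\rho)$ be the request of the run, and lets $q(\rho)=q$.
\item It colours $\rho$ with the least $j$ such that $(m,E(\rho),q)\in N_j$.
\end{itemize}

If all visits of the move have been closed, $\alpha$ can \emph{complete} the move. By Fact~\ref{fact:bush}(c) it finds a bush $T'\subseteq\Nar(T_h)$ whose elements have the same colour~$j$, and it goes to the $j$th child of its current node. It keeps $T_0,\dots,T_b$ and the first $b$ libraries, and discards the others. It lets $T_{b+1}=T'$, and takes the restriction of $(\pi,E,q)$ to $T'$ as library number $b+1$. This library satisfies~\eqref{eq:library}.

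\subsubsection{Stages}
We start with $\xi_0=0^\infty$. At stage $s+1$, an accessible strategy \emph{requires attention} if it is asleep and its number $d$ has been recognised as a name by stage~$s$, or if it is awake and its current visit is answered at stage~$s$. If there is such a strategy, the shortest one acts. It either wakes and begins its first visit, or closes its visit and begins the next one. The strategies which extend it on the new path are newborn. If no strategy requires attention, nothing changes.

Let $s$ be a limit stage. If each coordinate of $\xi_t$ is constant on a final segment of~$s$, we take the limit path, and each strategy on it keeps its state. Otherwise, there is a strategy $\alpha$ which is accessible on a final segment of $s$ and whose outcome changes cofinally. Since its plan is finite, $\alpha$ has closed all the visits of its current move. It completes the move and begins the first visit of the next one. Again its extensions on the new path are newborn.

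Every step is uniformly hyperarithmetic in the data of the earlier steps. So the construction is $\wock$-computable, and the operators $W_\alpha$ are uniformly $\Pi^1_1$.

\subsection{Verification}

\subsubsection{Convergence}
The paths $\xi_s$ are lexicographically non-decreasing. So a strategy which ceases to be accessible is never accessible again; we say that it is \emph{cancelled}. By admissibility the paths converge to some $\xi\in(\w^2)^\w$ (compare \cite[\S2.7]{BGM19}). Indeed, once $\alpha$ is permanently accessible, its nonzero outcomes form an interval of ordinals below~$\w^2$. This interval is an element of $L_\wock$, so the stages at which these outcomes first appear are bounded.

If $\gamma$ properly extends $\alpha$ then $S_\gamma\subseteq S_\alpha$ and $\rt S_\gamma$ properly extends $\rt S_\alpha$. Let
\[
A=\bigcup_{\gamma\prec\xi}\rt S_\gamma.
\]
The corresponding unions along the paths $\xi_s$ converge to~$A$, so $A$ is higher~$\Delta^0_2$.

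\subsubsection{Keeping the requests apart}
An axiom \emph{lies in} $(\rho,\nu]$ if its use properly extends $\rho$ and is an initial segment of~$\nu$. A bush $T$ is \emph{clean} for a collection of axioms if none of them lies in $(\rt T,\nu]$ for any $\nu\in T$. A string $\nu$ is \emph{legal for} a strategy $\beta$ if $W_\beta^\nu$ is empty or is a request of the plan of~$\beta$. These notions refer to the axioms enumerated so far.

A strategy enumerates axioms only when it changes its outcome. Hence after $\gamma$ is born, and for as long as it is accessible, all new axioms belong to its family. The uses of these axioms are elements of $S_\gamma$ other than its root. In particular, during this time no set $W_\beta^{\rt S_\gamma}$ changes.

\begin{lemma}\label{lem:invariants}
The following hold throughout the construction.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item When $\gamma$ is born, $S_\gamma$ is clean for all axioms, and $\rt S_\gamma$ is legal for every strategy.
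\item When $\alpha$ has begun a visit, $W_\alpha^\s$ is the request of the run of the visit.
\item When $\alpha$ is about to begin a move with bushes $T_0,\dots,T_h$:
\begin{enumerate}[label=\textup{(\alph*)}]
\item no axiom of the family of $\alpha$ has a use which is an initial segment of an element of~$T_h$;
\end{enumerate}
and for $1\le i\le h$ and $\rho\in T_i$:
\begin{enumerate}[label=\textup{(\alph*)},start=2]
\item every element of $T_i$ comparable with $\pi_i(\rho)$ is an initial segment of~$\rho$;
\item the $\alpha$-axioms lying in $(\rho,\pi_i(\rho)]$ enumerate exactly $E_i(\rho)$;
\item $T_{i-1}[\pi_i(\rho)]$ is clean for the axioms of the family of~$\alpha$;
\item if $\beta$ properly extends $\alpha$ and a $\beta$-axiom lies in $(\rho,\pi_i(\rho)]$, then $\pi_i(\rho)$ is legal for~$\beta$.
\end{enumerate}
\end{enumerate}
\end{lemma}

\begin{proof}
We use simultaneous induction on the stages, and within a stage on the length of the strategy. We keep the notation of the construction.

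\smallskip
\emph{Beginning a visit.} Suppose that (3) held at the start of the current move, and that $\alpha$ begins the visit to~$\rho$. The axioms enumerated during any other visit of this move have uses which extend the rib of another element of $\Nar(T_h)$. By Fact~\ref{fact:bush}(b) these uses are incomparable with~$\rho_1$. So we may ignore the other visits, both here and in the analysis of the closing of this visit.

By (a), no old axiom of the family has use $\preceq\rho_1$. By (c), the old $\alpha$-axioms in $(\rho_t,\rho_{t+1}]$ enumerate exactly $E_{i_t}(\rho_t)$. The new ones enumerate $f(m)$ with use~$\s$. This gives~(2).

The bush $B=T_b[\s]$ is clean for the family of~$\alpha$. If $I=\emptyset$ this follows from~(a). Otherwise it follows from (d), as $b=i_r-1$ and $\s=\pi_{i_r}(\rho_r)$.

Also, $\s$ is legal for every proper extension $\beta$ of~$\alpha$. This is clear if $W_\beta^\s$ is empty. If not, take the greatest $t$ such that a $\beta$-axiom lies in $(\rho_t,\rho_{t+1}]$. Then $W_\beta^\s=W_\beta^{\rho_{t+1}}$, and (e) applies.

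\smallskip
\emph{Birth.} Part (1) is trivial for the empty strategy. Let $\gamma$ be a newborn child of~$\alpha$. All axioms from outside the family of $\alpha$ were present when $\alpha$ was born, and $S_\alpha$ is clean for them. Hence so is $S_\gamma$, and for $\beta$ outside this family, the legality of $\rt S_\alpha$ passes to $\rt S_\gamma$. If $\alpha$ is asleep, then it too is newborn, and its family has no axioms. Otherwise $\alpha$ has just begun a visit, $S_\gamma=\Nar(B)$ and $\rt S_\gamma=\s$. We showed above that $B$ is clean for the family of $\alpha$, and that $\s$ is legal for all of its members.

\smallskip
\emph{Closing a visit.} The bush $B$ was clean for the family when the visit began, and the axioms enumerated since then belong to proper extensions of $\alpha$ and have uses in $\Nar(B)$. By Fact~\ref{fact:bush}(a), any such use which is comparable with $\pi(\rho)$ is an initial segment of~$\tau$. So no axiom of the family lies in $(\tau,\nu]$ for any $\nu\in B[\pi(\rho)]=T_b[\pi(\rho)]$. We draw three conclusions.
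\begin{itemize}
\item The bush $T_b[\pi(\rho)]$ is clean for the family.
\item No $\alpha$-axiom lies in $(\s,\pi(\rho)]$, and none has use $\preceq\rho$. So by (2), the $\alpha$-axioms in $(\rho,\pi(\rho)]$ enumerate exactly $E(\rho)$.
\item For $\beta$ properly extending $\alpha$ we have $W_\beta^{\pi(\rho)}=W_\beta^\tau$. Since $\tau$ is the root of the bush of an accessible strategy, (1) shows that $\pi(\rho)$ is legal for~$\beta$.
\end{itemize}

\smallskip
\emph{Beginning a move.} For the first move only (a) needs to be checked. The axioms which the family enumerated while $\alpha$ was asleep have uses extending $\rib_{S_\alpha}(\rt S_\alpha)$, and no element of $T_0=\Nar(S_\alpha)$ extends this string.

Now suppose that $\alpha$ has just completed a move with base~$b$. The axioms enumerated during the move have uses extending ribs of~$T_h$. Since $T'\subseteq\Nar(T_h)$, part (a) holds for~$T'$. For the new library, (b) follows from Fact~\ref{fact:bush}(a), because $\pi(\rho)$ extends $\rib_{T_h}(\rho)$. Parts (c), (d) and (e) are the three conclusions above.

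Finally consider a retained library, with number $i\le b$, and let $\rho\in T_i$. The axioms enumerated during the move have uses in $T_b\subseteq T_i$. By (b), none of them lies in $(\rho,\pi_i(\rho)]$ or has a use extending $\pi_i(\rho)$. So (c) and (d) are preserved. If $\beta$ is as in~(e), then its axiom in $(\rho,\pi_i(\rho)]$ was enumerated before the move began. So $\beta$ had already been cancelled, $W_\beta$ has not changed, and (e) is preserved as well.
\end{proof}

\subsubsection{The final sets}
Let $\beta$ be any strategy, and let $\gamma\prec\xi$ be longer than~$\beta$. Since $\gamma$ is never cancelled, all $\beta$-axioms are present when $\gamma$ is born. The oracle $A$ is a union of elements of~$S_\gamma$. So by Lemma~\ref{lem:invariants}(1),
\begin{equation}\label{eq:final}
W_\beta^A=W_\beta^{\rt S_\gamma},
\end{equation}
and this set is empty or is a request of the plan of~$\beta$.

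Let $\seq{\Pi_{c,n}}$ be an array of plans with name~$d$, and let $\seq{V_{c,n}}$ be the array $\Gamma_e^A$. If $n=\#\alpha$ for a strategy $\alpha$ of length $\seq{d,e,c}$, let $W_{c,n}=W_\alpha^A$. Otherwise let $W_{c,n}=\emptyset$. This array is uniformly higher $A$-c.e., and we have just shown that it satisfies part (a) of Theorem~\ref{thm:plans}.

For part (b), let $\alpha\prec\xi$ have length $\seq{d,e,c}$, and let $n=\#\alpha$. Once the outcome of $\alpha$ has stabilised, $\alpha$ never requires attention, since otherwise $\alpha$ or one of its initial segments would act. So $\alpha$ wakes, and has a final visit which is never answered. Apply \eqref{eq:final} with $\gamma$ the child of $\alpha$ on~$\xi$. By Lemma~\ref{lem:invariants}(2), $W_{c,n}$ is the request of the run of this visit. Its debt is contained in $\Gamma_\alpha^\s\subseteq V_{c,n}$. If an answer $q$ were contained in $V_{c,n}$, then $q\subseteq\Gamma_{\alpha,s}^{\rt S_\gamma}$ for a sufficiently long $\gamma\prec\xi$ and all sufficiently late~$s$, and the visit would be answered. So $V_{c,n}$ fails at this run. This completes the proof of Theorem~\ref{thm:plans}.\qed

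\section{The criterion}\label{sec:criterion}

\subsection{From obstructions to plans}

An opponent is free to answer the same request differently on different occasions. We show that if he can always answer, then among his answers there is a monotone selection.

\begin{lemma}\label{lem:obstruction}
Let $R$ be a compact problem with no monotone solution, whose tree is hyperarithmetic. Then there is a plan $\Pi$ such that every request of $\Pi$ is an instance of~$R$, and a set which fails at a run of $\Pi$ is not a solution for the request of that run. Such a plan can be found arithmetically in~$R$, uniformly.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:monotone}, fix $\ell$ such that $R$ is not $\ell$-monotone. For $E\in D_\ell$ and $q\in\Sol_\ell(E)$ let
\[
C(E,q)=\{(m,E,q) : m<\w\}.
\]
We only use stacks made of these cards. A \emph{simple move} on the stack $(C(E_i,q_i))_{1\le i\le h}$ is determined by a set $I$ of positions and an instance $E\in D_\ell$ which contains $E_i$ for all $i\in I$. Its function $f$ is constant with value~$E$. Its results are the cards $C(E,q)$ for which $q\in\Sol_\ell(E)$ and $q\supseteq\bigcup_{i\in I}q_i$.

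Every run of this move has request $E$ and debt $\bigcup_{i\in I}q_i$. If a solution $V$ for $E$ contains the debt, then $V\cap[0,\ell)$ is an answer. So any plan made of simple moves is as required. If one exists, we can find it by searching, since it is determined by finitely much data.

Call a stack \emph{safe} if there is no finite tree of simple moves which starts from it and otherwise satisfies Definition~\ref{def:plan}. Every simple move on a safe stack has a safe successor; if not, we could put together the trees for its finitely many successors. Suppose, for a contradiction, that the empty stack is safe.

We order stacks by end-extension. A card is \emph{dense above} a safe stack $S$ if every safe extension of $S$ has a safe proper extension whose last entry is that card. The card is then also dense above every safe extension of~$S$.

List $D_\ell$ as $G_1,\dots,G_p$ so that $G_i\subseteq G_j$ implies $i\le j$. By induction on $j$ we choose $g(G_j)\in\Sol_\ell(G_j)$ and a safe stack above which all the cards $C(G_i,g(G_i))$, for $i\le j$, are dense. We start with the empty stack. Suppose that we have dealt with all $i<j$, and have reached the stack~$S$. Let $J=\{i<j : G_i\subseteq G_j\}$, and let $\mathcal N$ be the finite set of cards $C(G_j,q)$ for which $q\supseteq\bigcup_{i\in J}g(G_i)$.

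Let $S'$ be any safe extension of~$S$. By using density repeatedly, extend $S'$ to a safe stack which contains, in positions beyond~$S'$, a copy of $C(G_i,g(G_i))$ for each $i\in J$. Make the simple move given by these positions and~$G_j$. It has a safe successor. This successor properly extends $S'$, and its last entry is in~$\mathcal N$.

It follows that some $C(G_j,q)\in\mathcal N$ is dense above some safe extension of~$S$. Otherwise, excluding the members of $\mathcal N$ one at a time, we would reach a safe extension $S'$ of $S$ with no safe proper extension ending in a member of~$\mathcal N$. Let $g(G_j)=q$.

The resulting map $g$ preserves inclusion. So $R$ is $\ell$-monotone, a contradiction.
\end{proof}

\subsection{Proof of the main theorem}

We prove a stronger statement, in which the problem may vary along the sequence and the opponent may choose among countably many versions of it. The index $k$ below plays the role of the unspecified constant in statements such as the coding theorem.

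\begin{theorem}\label{thm:arrays}
Let $\seq{R^k_n}$ be a hyperarithmetic array of compact problems, where the domain of $R^k_n$ does not depend on~$k$. Suppose that for every $k$ there are infinitely many $n$ such that $R^k_n$ has no monotone solution. Then there is a uniformly higher $A$-c.e.\ sequence $\seq{W_n}$, with $W_n$ an instance of $R^0_n$, such that for every $k$ and every uniformly higher $A$-c.e.\ sequence $\seq{V_n}$ there are infinitely many $n$ with $(W_n,V_n)\notin R^k_n$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:monotone}, the set of pairs $(k,n)$ for which $R^k_n$ has no monotone solution is hyperarithmetic. So there is a hyperarithmetic injection $\iota\colon\w^2\to\w$ such that whenever $c=\seq{k,e,j}$, the problem $R^k_{\iota(c,n)}$ has no monotone solution. Let $\Pi_{c,n}$ be the plan given for this problem by Lemma~\ref{lem:obstruction}. Let $V_{c,n}$ be member number $\iota(c,n)$ of the $e$th uniformly higher $A$-c.e.\ sequence.

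Take $\seq{W_{c,n}}$ from Theorem~\ref{thm:plans}. Let $W_{\iota(c,n)}=W_{c,n}$, and let the other members of the sequence be empty. By part (a) of that theorem they are all instances. Given $k$ and~$e$, part (b) provides for each $j$ a different place at which the $e$th sequence does not give an $R^k$-solution.
\end{proof}

The hypothesis is necessary. If for some $k$ almost all of the problems $R^k_n$ have monotone solutions, then Lemma~\ref{lem:monotone}(iii), whose proof is uniform, solves almost all instances relative to any oracle.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume (1), and take $H$ from Lemma~\ref{lem:monotone}(iii). If both $H$ and $\seq{W_n}$ are enumeration reducible to~$Y$, then so is the sequence of solutions defined from~$H$. This gives~(2). Since every hyperarithmetic set is many-one reducible to~$O$, Lemma~\ref{lem:enum} shows that (2) implies~(3). That (3) implies (4) is trivial. If (1) fails, then Theorem~\ref{thm:arrays}, with $R^k_n=R$ for all $k$ and~$n$, shows that (4) fails.
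\end{proof}

\subsection{Two examples}

A \emph{higher $A$-machine} is a partial function $M\colon2^{<\w}\to\w$ whose graph is higher $A$-c.e. We do not require its domain to be prefix-free. Let $C_M(x)$ be the least length of a string $p$ with $M(p)=x$, and $\infty$ if there is none.

\begin{corollary}\label{cor:examples}
\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
\item There are higher $A$-c.e.\ sets $P_0,P_1$ for which there are no disjoint higher $A$-c.e.\ sets $Q_0\subseteq P_0$ and $Q_1\subseteq P_1$ with $Q_0\cup Q_1=P_0\cup P_1$.
\item There is a uniformly higher $A$-c.e.\ sequence $\seq{W_n}$ of sets of size at most~$2$ with the following property. For every higher $A$-machine $M$ and every computable function~$h$, there are infinitely many $n$ such that $C_M(\seq{n,x})>h(n)$ for some $x\in W_n$.
\end{enumerate}
\end{corollary}

\begin{proof}
(a) Let the instances be the sets $W\subseteq\{0,1\}$, and let a solution be a subset of $W$ of size $\min\{1,|W|\}$. A monotone solution would have $F(\{0\})=\{0\}$ and $F(\{1\})=\{1\}$, and so $F(\{0,1\})=\{0,1\}$, which is not allowed. Take a sequence $\seq{W_n}$ which shows that this problem fails relative to~$A$, and let $P_i=\{n : i\in W_n\}$.

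(b) Let $\seq{h_k}$ be a hyperarithmetic list of the positive total computable functions. The instances of $R^k_n$ are the sets of size at most~$2$. A solution for $W$ is the graph of a partial function from strings of length at most $h_k(n)$ to~$\w$, whose range contains~$W$. There are only finitely many such strings, so this problem is compact.

Suppose that $F$ is a monotone solution. For each $x$ choose $p_x$ with $(p_x,x)\in F(\{x\})$. Since $F(\{x,y\})$ is a function, $x\mapsto p_x$ is injective, which is impossible. Now apply Theorem~\ref{thm:arrays}. Given $M$ and~$k$, use the sets
\[
V_n=\{(p,x) : |p|\le h_k(n)\text{ and }M(p)=\seq{n,x}\}.\qedhere
\]
\end{proof}

In (b), give weight $2^{-n-2}$ to $\seq{n,x}$ for each $x\in W_n$. This is a higher $A$-c.e.\ discrete measure~$\mu$, and for no higher $A$-machine is $C_M$ bounded on the support of $\mu$ by a computable function of $-\log\mu$. So the coding theorem fails, and it cannot be repaired by any computable loss.

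\subsection{Compactness is needed}

Higher oracles do have one resource which arbitrary enumeration oracles lack: the stages are linearly ordered. Compact problems cannot exploit this, but other problems can.

\begin{proposition}\label{prop:noncompact}
There is an arithmetic problem, whose instances are the subsets of $\{0,1\}$, which holds relative to every oracle but has no monotone solution.
\end{proposition}

\begin{proof}
A solution for $W$ is the join of a set $Y\subseteq\w$ with the graphs of total functions $g\colon\w\to\{0,1\}\times\w$ and $h\colon Y\times\w\to\{0,1\}$, subject to two conditions:
\begin{itemize}
\item the sets $Y_y=\{z : h(y,z)=1\}$, for $y\in Y$, are linearly ordered by inclusion, and $y\in Y_y\subseteq Y$;
\item $i\in W$ if and only if $(i,y)$ is in the range of $g$ for some $y\in Y$.
\end{itemize}

Let $\seq{W_n}$ be a uniformly higher $B$-c.e.\ sequence of instances. There is a computable $u$ such that $i\in W_n$ if and only if $u(n,i,B\rest k)\in O$ for some~$k$. Let $g_n$ list the pairs $(i,u(n,i,B\rest k))$. Let $Y=O$, and let $Y_y$ be the set of $z\in O$ with $|z|\le|y|$, where $|y|$ is the ordinal denoted by~$y$. The graph of the corresponding function $h$ is $\Pi^1_1$. So we obtain uniformly higher $B$-c.e.\ solutions.

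Suppose that $F$ is a monotone solution. Then $F(\{0\})$, $F(\{1\})$ and $F(\{0,1\})$ have the same function~$g$. Let $y_i$ witness the second condition for $i$ in $F(\{i\})$. In $F(\{0,1\})$ we have, without loss of generality, $Y_{y_0}\subseteq Y_{y_1}$. The function $h(y_1,\cdot)$ is already total in $F(\{1\})$, so $y_0$ belongs to the set $Y$ of $F(\{1\})$. The second condition then puts $0$ into $\{1\}$.
\end{proof}

\section{The Levin--Schnorr theorem}\label{sec:LS}

A \emph{discrete measure} is a function $\mu\colon2^{<\w}\to[0,1]$ with $\sum_z\mu(z)\le1$. Its \emph{undergraph} is the set of pairs $(z,r)$, where $r$ is rational and $0<r<\mu(z)$. The measure is \emph{higher $B$-c.e.}\ if its undergraph is. A \emph{higher $B$-ML test} is a sequence of uniformly higher $B$-c.e.\ open sets $\mathcal U_k$ with $\leb(\mathcal U_k)\le2^{-k}$, and $X$ is \emph{higher $B$-ML random} if it lies outside the intersection of every such test.

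For a non-negative function $\mu$ on strings and a nonempty clopen set $\mathcal U$ let
\[
t_\mu(X)=\sum_k2^k\mu(X\rest k),\qquad
\avg(\mu,\mathcal U)=\frac1{\leb(\mathcal U)}\int_{\mathcal U}t_\mu\,d\leb.
\]
We write $\avg(\mu,x)$ for $\avg(\mu,[x])$. Note that $\int t_\mu\,d\leb=\sum_z\mu(z)$. So for a higher $B$-c.e.\ discrete measure~$\mu$, the sets $\{t_\mu>2^k\}$ form a higher $B$-ML test. Thus one half of the Levin--Schnorr theorem holds for every oracle: if $X$ is higher $B$-ML random then $\mu(X\rest k)=O(2^{-k})$. We show that the other half fails for~$A$.

\subsection{The plan}

Covering an open set by a discrete measure is not a compact problem, because the opponent can put his weight on longer and longer strings. If he does so, however, then different answers use different strings, and their weights add up. This is the reason for the numbers $m_t$ in Definition~\ref{def:run}.

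We code pairs $(z,r)$ so that the code is at least~$|z|$. For a finite set $q$ of pairs, let $\mu_q(z)$ be the greatest $r$ with $(z,r)\in q$, and $0$ if there is none.

\begin{lemma}\label{lem:LSplan}
Given a string~$x$, a rational $\delta\in(0,1/2)$ and an integer $h\ge1$, we can uniformly find a computable plan $\Pi(x,\delta,h)$ with the following properties.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Every request is a set of proper extensions of $x$ which generates an open set of measure at most~$2^{-h}$.
\item Let $\mu$ be a discrete measure with $\avg(\mu,x)<1-2\delta$. If the undergraph of $\mu$ fails at a run with request~$E$, then $\avg(\mu,z)<1$ for some $z\in E$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $y$ range over the extensions of $x$ of length $|x|+h$. For $m<\w$ write $m'=\max\{m,|y|\}$, and let
\[
E_{y,m}=\{z0^h : z\succeq y,\ |z|=m'\}.
\]
The clopen set $\mathcal U_{y,m}$ generated by $E_{y,m}$ has measure $2^{-h-|y|}$. Let $\eta=\delta\,2^{-h-|y|}$, fix an integer $N>1/\eta$, and define two cards:
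\begin{align*}
\Short_y&=\{(m,E_{y,m},q) : \avg(\mu_q,y)\ge1-2\delta\},\\
\Long_y&=\Big\{(m,E_{y,m},q) : \sum_{|z|\ge m}\mu_q(z)\ge\eta\Big\}.
\end{align*}
The \emph{probe for $y$} is the move with $I=\emptyset$, with $f(m)=E_{y,m}$, and with the results $\Short_y$ and $\Long_y$.

The plan takes the strings $y$ in turn. It repeats the probe for $y$ until it obtains either $\Short_y$ or $N$ copies of $\Long_y$. In the first case it goes on to the next~$y$. In the second case it ends with a move in which $I$ consists of the positions of these $N$ copies. If it obtains $\Short_y$ for every~$y$, it ends with a move in which $I$ consists of the positions of these cards. In both kinds of final move, $f$ is constantly empty and there are no results.

A request of a probe, or of a final move of the first kind, generates a subset of a single cylinder $[y]$. A request of a final move of the second kind generates a set of measure $\sum_y2^{-h-|y|}=2^{-h-|x|}$. This gives~(a).

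For (b), let $V$ be the undergraph of~$\mu$, and suppose that $V$ fails at a run. Then $V$ contains the debt, so $\mu\ge\mu_{q_t}$ for every record of the run. In a final move of the first kind, each $\mu_{q_t}$ gives weight at least $\eta$ to strings of length at least~$m_t$, and for $t<N$ it vanishes on strings of length at least $m_{t+1}$. So $\mu$ would have total weight at least $N\eta>1$. In a final move of the second kind we would have $\avg(\mu,y)\ge1-2\delta$ for all~$y$, and so $\avg(\mu,x)\ge1-2\delta$. Both are impossible. Hence the run belongs to a probe, say with request $E_{y,m}$. Write $\mathcal U=\mathcal U_{y,m}$.

Suppose that $\avg(\mu,\mathcal U)\ge1$. By monotone convergence there is a finite $q\subseteq V$ with $\avg(\mu_q,\mathcal U)\ge1-\delta$. Write $\mu_q=\nu+\nu'$, where $\nu$ is supported on strings of length at most $m'$ and $\nu'$ on longer strings. Since $t_\nu$ depends only on the first $m'$ bits, $\avg(\nu,\mathcal U)=\avg(\nu,y)$. If this is at least $1-2\delta$, then $(m,E_{y,m},q)\in\Short_y$. If not, then $\avg(\nu',\mathcal U)>\delta$, so $\sum_z\nu'(z)\ge\delta\leb(\mathcal U)=\eta$ and $(m,E_{y,m},q)\in\Long_y$. Either way $q$ is an answer, contrary to the failure of~$V$.

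So $\avg(\mu,\mathcal U)<1$. As $\mathcal U$ is the disjoint union of the cylinders $[z]$ for $z\in E_{y,m}$, one of these has $\avg(\mu,z)<1$.
\end{proof}

\subsection{The sequence}

\begin{proof}[Proof of Theorem~\ref{thm:LS}]
Let $c$ range over codes for triples $(x,\delta,e)$. Let $\Pi_{c,n}=\Pi(x,\delta,c+n+1)$, and let $V_{c,n}$ be the $e$th higher $A$-c.e.\ set. Take $\seq{W_{c,n}}$ from Theorem~\ref{thm:plans}, and let $\mathcal U_k$ be the open set generated by $\bigcup_{c+n\ge k}W_{c,n}$. By Lemma~\ref{lem:LSplan}(a), $\leb(\mathcal U_k)\le(k+2)2^{-k}$. So a computable subsequence of $\seq{\mathcal U_k}$ is a higher $A$-ML test.

List the higher $A$-c.e.\ discrete measures as $\mu_0,\mu_1,\dots$; the list need not be effective. We choose strings $x_0\prec x_1\prec\cdots$ and positive rationals $a_i\le2^{-i-1}$ such that, with $\nu_i=\sum_{j<i}a_j\mu_j$,
\[
\avg(\nu_i,x_i)<1.
\]
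Let $x_0$ be empty. Given $x_i$ and~$\nu_i$, choose $a_i$ so small that $\avg(\nu_{i+1},x_i)<1$, and then $\delta$ with $\avg(\nu_{i+1},x_i)<1-2\delta$. The function $\nu_{i+1}$ is a higher $A$-c.e.\ discrete measure. Let $e$ be an index for its undergraph, and let $c_i$ code $(x_i,\delta,e)$. By Theorem~\ref{thm:plans}(b) and Lemma~\ref{lem:LSplan}, there are some $n$ and some $x_{i+1}\in W_{c_i,n}$, properly extending~$x_i$, with $\avg(\nu_{i+1},x_{i+1})<1$.

Let $X=\bigcup_ix_i$. The numbers $c_i$ are distinct, so $X\in\bigcap_k\mathcal U_k$, and $X$ is not higher $A$-ML random. Given $i$ and~$k$, take $j>i$ with $|x_j|\ge k$. Then
\[
a_i2^k\mu_i(X\rest k)\le\avg(\nu_j,x_j)<1,
\]
so $\mu_i(X\rest k)\le2^{-k}/a_i$ for all~$k$.
\end{proof}

In particular, $C_M(X\rest k)\ge k-O(1)$ for every prefix-free higher $A$-machine~$M$, since $2^{-C_M}$ is a higher $A$-c.e.\ discrete measure.

\section{Consistent functionals}\label{sec:consistent}

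A \emph{higher Turing functional} is a $\Pi^1_1$ set $\Psi$ of pairs of strings, and $\Psi(B)$ is the union of the strings $\s$ such that $(\tau,\s)\in\Psi$ for some $\tau\preceq B$. The functional is \emph{consistent} if axioms with comparable uses always have comparable outputs. Following \cite{BGM19}, an oracle $B$ is \emph{bad for consistent functionals} if some $X\hT B$ is not $\Psi(B)$ for any consistent~$\Psi$. It is \emph{bad for uniform self-$\textup{PA}$} if for every $\Sigma^1_1$ closed subset of $2^\w\times2^\w$ with all sections nonempty, the $B$-section has an element which is higher computable from~$B$.

In \cite{BGM19} it is shown that the second kind of badness implies the first, and that it implies $O\hT B$ (see Propositions~3.4 and~4.2 there). Question~7.1 of that paper asks whether the first kind implies $O\hT B$, and whether it implies the second. We show that a generic enumeration of a suitable $\Sigma^1_1$ set refutes both. The cone avoidance argument is the one used in the proof of Selman's theorem \cite{Selman}.

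For a finite or infinite sequence $u$ of natural numbers let $\hat u=0^{u(0)}1\,0^{u(1)}1\cdots$.

\begin{proposition}\label{prop:generic}
Let $P$ be a $\Pi^1_1$ set which is not hyperarithmetic, let $Q=\w\setminus P$, and let $Z$ be a set which is not higher $P$-c.e. For comeagre many $f\in Q^\w$:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $P\hT\hat f$;
\item there is no consistent $\Psi$ with $\Psi(\hat f)=P$;
\item $Z$ is not higher $\hat f$-c.e.
\end{enumerate}
\end{proposition}

\begin{proof}
Comeagre many $f$ have range~$Q$. For such $f$, the set $Q$ is c.e.\ in $\hat f$, while $P$ is $\Pi^1_1$. This gives~(a).

For (b), let $\Psi$ be consistent, and suppose that $\{f : \Psi(\hat f)=P\}$ is dense in the neighbourhood of $Q^\w$ determined by some $u\in Q^{<\w}$. We claim that $i\in Q$ if and only if
\begin{quote}
every $v\in\w^{<\w}$ extending $u$ either has an entry in~$P$, or is such that $\Psi(\tau)(i)=0$ for some string $\tau\succeq\hat v$.
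\end{quote}
If $i\in Q$ and $v$ has no entry in~$P$, then $v$ extends to some $f$ with $\Psi(\hat f)=P$, and a long initial segment of $\hat f$ serves as~$\tau$. If $i\in P$, take $f\in Q^\w$ extending $u$ with $\Psi(\hat f)=P$, and take $v$ with $u\preceq v\prec f$ and $\Psi(\hat v)(i)=1$. Then $v$ has no entry in~$P$, and by consistency there is no suitable~$\tau$. This proves the claim.

The displayed condition is $\Pi^1_1$, since this class is closed under both number quantifiers. So $P$ is hyperarithmetic, a contradiction. Hence $\{f : \Psi(\hat f)=P\}$ is nowhere dense for each of the countably many~$\Psi$.

For (c), let $\Gamma$ be a higher enumeration operator, and suppose that $\{f : \Gamma^{\hat f}=Z\}$ is dense in the neighbourhood determined by~$u$. Then
\[
Z=\bigcup\{\Gamma^{\hat v} : u\preceq v\in Q^{<\w}\},
\]
and so $Z$ is higher $P$-c.e., again a contradiction.
\end{proof}

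\begin{proof}[Proof of Theorem~\ref{thm:question}]
Hjorth and Nies \cite{HN} constructed a $\Pi^1_1$ set $P$ which is higher $K$-trivial and not hyperarithmetic. By \cite[Theorem~1.5]{BGM17}, every higher ML-random sequence is higher $P$-ML random. So $P$ does not higher compute a higher ML-random sequence. On the other hand $O$ computes one, namely the leftmost sequence outside a component of the universal higher ML test. Hence $P$ does not higher compute~$O$, which means that the complement $Z$ of $O$ is not higher $P$-c.e.

Take $f$ as in Proposition~\ref{prop:generic}. By (a) and (b), $\hat f$ is bad for consistent functionals. By (c) it does not higher compute~$O$, and so it is not bad for uniform self-PA.
\end{proof}

\section{Summary and questions}

The table records which statements relativise to all oracles. Every failure listed is witnessed by the one oracle~$A$.

\medskip
\begin{center}
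\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|c|l}
Statement & All oracles? & Reference\\ \hline\hline
Compact problem with a monotone solution & yes & Theorem~\ref{thm:main}\\ \hline
Compact problem with no monotone solution & no & Theorem~\ref{thm:main}\\ \hline
Reduction & no & Corollary~\ref{cor:examples}(a)\\ \hline
Coding theorem & no & Corollary~\ref{cor:examples}(b)\\ \hline
Random implies incompressible & yes & Section~\ref{sec:LS}\\ \hline
Incompressible implies random & no & Theorem~\ref{thm:LS}
\end{tabular}
\end{center}
\medskip

Two features of Definition~\ref{def:problem} are used in an essential way in our proof. The first is that subsets of instances are instances, so that a strategy which has been cancelled may leave its set empty.

\begin{question}
Are conditions \textup{(2)} and \textup{(3)} of Theorem~\ref{thm:main} equivalent for hyperarithmetic closed relations whose domains are not closed under subsets?
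\end{question}

The second is that we solve sequences of instances, so that different strategies can work on different members of the sequence.

\begin{question}
Let $R$ be a hyperarithmetic compact problem. Suppose that for every~$B$, each higher $B$-c.e.\ instance has a higher $B$-c.e.\ solution. Must the same be true for every enumeration oracle above the hyperarithmetic sets?
\end{question}

\begin{thebibliography}{GKMS23}

\bibitem[BGM17]{BGM17}
L.~Bienvenu, N.~Greenberg and B.~Monin.
\newblock Continuous higher randomness.
\newblock \emph{J. Math. Log.} 17 (2017). Numbering as in arXiv:1503.04884.

\bibitem[BGM19]{BGM19}
L.~Bienvenu, N.~Greenberg and B.~Monin.
\newblock Bad oracles in higher computability and randomness.
\newblock arXiv:1912.00807, 2019.

\bibitem[BGPT26]{BGPT}
L.~Bienvenu, N.~Greenberg, L.~Patey and D.~Turetsky.
\newblock Escaping and generics over ideals.
\newblock arXiv:2611.06439, 2026.

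\bibitem[GKMS23]{GKMS}
J.~L. Goh, I.~Sh. Kalimullin, J.~S. Miller and M.~I. Soskova.
\newblock PA relative to an enumeration oracle.
\newblock \emph{J. Symb. Log.} 88 (2023).

\bibitem[GHMM]{GHMM}
N.~Greenberg, E.~Hammatt, J.~S. Miller and B.~Monin.
\newblock Tests, martingales and measures in higher randomness.
\newblock Cited in \cite{BGPT}.

\bibitem[HN07]{HN}
G.~Hjorth and A.~Nies.
\newblock Randomness via effective descriptive set theory.
\newblock \emph{J. Lond. Math. Soc.} (2) 75 (2007), 495--508.

\bibitem[KP04]{KP}
I.~Sh. Kalimullin and V.~G. Puzarenko.
\newblock Computability principles on admissible sets.
\newblock \emph{Mat. Tr.} 7 (2004).

\bibitem[MS18]{MS}
J.~S. Miller and M.~I. Soskova.
\newblock Randomness relative to an enumeration oracle.
\newblock Talk at the Oberwolfach workshop on computability theory, 2018.

\bibitem[Sac90]{Sacks}
G.~E. Sacks.
\newblock \emph{Higher Recursion Theory}.
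\newblock Springer, 1990.

\bibitem[Sel71]{Selman}
A.~L. Selman.
\newblock Arithmetical reducibilities I.
\newblock \emph{Z. Math. Logik Grundlagen Math.} 17 (1971), 335--350.

\end{thebibliography}

\end{document}
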